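\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{A short proof of sparse bounds for the $q$-variation\\ of functional calculus families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Y.~Chen's sparse bounds for the $q$-variation of $\{\varphi(tL)\}_{t>0}$ under generalized Gaussian estimates. It treats holomorphic and Sobolev-type multipliers together, and it keeps the original hypotheses and the sharp regularity threshold. One Calder\'on--Zygmund decomposition controls both the variation of the semigroup and the square function of $L$ on a stopping region. The multiplier then enters only through an $L^2$ off-diagonal estimate for imaginary powers. No maximal truncation, weak type bound for the multiplier, or earlier sparse domination criterion is needed.
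\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
For $2\le q<\infty$, the $q$-variation norm of a function $a$ on $(0,\infty)$ is
$$\|a\|_{V^q}:=\sup_{t_0<t_1<\dots<t_n}\Big(|a(t_0)|^q+\sum_{k=1}^n|a(t_k)-a(t_{k-1})|^q\Big)^{1/q}.$$
Omitting the term $|a(t_0)|^q$ gives the seminorm $\|a\|_{\widetilde V^q}$. Given operators $T_t$, we denote by $V^q(T_t:t>0)f(x)$ the $V^q$ norm of $t\mapsto T_tf(x)$. It is always computed on a version that is continuous in $t$ for a.e.\ $x$. Such versions are produced in the proofs, and any two agree outside a single null set.

Variational inequalities originate in the work of L\'epingle \cite{L76} and Bourgain \cite{B89}. Le Merdy and Xu \cite{LMX12} proved them for contractively regular analytic semigroups, and Deleaval and Kriegler \cite{DK24} for spectral multipliers. Wen and Wu \cite{WW25} used sparse operators to study the variation of heat semigroups with pointwise kernel bounds.

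For operators without kernels, Bernicot, Frey and Petermichl \cite{BFP16} introduced domination by the forms
$$\Lambda_{\Sp;p_0,q_0}(f,g):=\sum_{Q\in\Sp}|Q|\,\av{f}{p_0,Q}\av{g}{q_0',Q},$$
where $\Sp$ is sparse, and deduced quantitative weighted estimates from it. Their method rests on a weak type bound for a maximal truncation of the operator. See \cite{BBR23} for related results on square functions and \cite{LY26} for Bochner--Riesz means.

Chen \cite{C26} recently obtained such bounds for $V^q(\varphi(tL):t>0)$. To our knowledge, that paper contains the only earlier proof. For the semigroup and for holomorphic $\varphi$, it verifies the hypotheses of the criterion in \cite{BFP16}. For $\varphi$ of finite smoothness, it proves a quantitative vector-valued form of that criterion. This is applied to each piece of a frequency decomposition of $\varphi$, with the help of $L^{p_0}$--$L^{q_0}$ Gaussian bounds on the whole half-plane of complex times. The purpose of this paper is to replace these arguments with a direct one.

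\subsection{Main results}
Let $(X,d,\mu)$ be a doubling metric measure space with doubling exponent $\nu$, and fix $m\ge2$ and $1\le p_0<2<q_0\le\infty$. The Gaussian conditions (GGE) and (DGGE), which refer to these parameters, are recalled in Section 2, along with the multiplier classes and the class $S(p_0,q_0)$. We reprove the two main theorems of \cite{C26}.

\begin{thm}\label{thm1}
Suppose that $L$ is injective and $\omega$-accretive on $L^2(X)$, where $0\le\omega<\pi/2$, and that \textnormal{(DGGE)} holds. Let $\varphi(z)=\varphi(0)e^{-z}+\varphi_0(z)$ with $\varphi_0\in H_0^\infty(\Sigma_\vartheta)$ and $\omega<\vartheta<\pi$. Then $V^q(\varphi(tL):t>0)\in S(p_0,q_0)$ for every $q>2$.
\end{thm}

\begin{thm}\label{thm2}
Suppose that $L$ is non-negative and self-adjoint on $L^2(X)$, and that \textnormal{(DGGE)} holds. Let $\varphi(\lambda)=\varphi(0)e^{-\lambda}+\varphi_0(\lambda)$ with $\varphi_0\in\Lambda^\beta$ and $\beta>\nu(1/p_0-1/q_0)+1/2$. Then $V^q(\varphi(tL):t>0)\in S(p_0,q_0)$ for every $q>2$. More precisely, any $f,g\in L^2(X)$ admit sparse families $\Sp_b\subset\D^b$ with
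$$\int_XV^q(\varphi(tL):t>0)f\,|g|\,d\mu\lesssim\big(|\varphi(0)|+\|\varphi_0\|_{\Lambda^\beta}\big)\sum_{b=1}^{K_D}\Lambda_{\Sp_b;p_0,q_0}(f,g).$$
\end{thm}

When $\varphi(0)=0$, we prove both theorems under (GGE) alone and for all $q\ge2$. In \cite{C26}, this weakening of (DGGE) is obtained for Theorem \ref{thm2}. That paper also shows that the threshold for $\beta$ cannot be lowered and derives weighted and jump inequalities. We do not revisit those parts.

The proof rests on Lemma \ref{CZ}. On the region of $X\times(0,\infty)$ where the $L^{p_0}$ averages of $f$ are at most $\lambda$, this lemma splits $f$ into an $L^2$ function and a remainder whose semigroup orbit has integrable derivative. Sparse domination for $V^q(e^{-tL}:t>0)$ then follows from its $L^2$ bound. The same lemma bounds the square function energy of $f$ on that region by $\lambda^{2-p_0}\|f\|_{p_0}^{p_0}$. Widening a stopping region by a factor $R$ raises $\lambda$ by $R^{\nu/p_0}$, so it costs $R^{\nu(1/p_0-1/2)}$ after taking square roots. The cost for $g$ is $R^{\nu(1/2-1/q_0)}$. Hence $L^2$ off-diagonal decay of any order greater than $\nu(1/p_0-1/q_0)$ implies a sparse bound (Theorem \ref{crit}). By the Mellin transform, this decay has to be checked only for imaginary powers.

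Several ingredients are borrowed.
\begin{itemize}
\item The splitting of $\varphi$ and the passage from $V^q$ to a Hilbert norm follow \cite{DK24,C26}. The pointwise inequality \eqref{pos} is from \cite{C26}.
\item The decomposition in Lemma \ref{CZ} is of the kind introduced by Duong and McIntosh \cite{DM99} and by Blunck and Kunstmann \cite{BK03}.
\item Pairing localized embedding estimates over stopping regions is the strategy of Culiuc, Di Plinio and Ou \cite{CDO18}, which builds on \cite{DT15}; see also \cite{LM17,LLO22}. The use of wide apertures goes back to the $g_\lambda^*$ function \cite{F70,S70}.
\item The Mellin reduction is due to Cowling \cite{Co83} and Meda \cite{Me90}.
\item Deriving off-diagonal decay from polynomial approximation is familiar from \cite{DMS84,Re07}, and viewing a multiplier as a function of $e^{-tL}$ from \cite{He90}. Weighted $L^2$ bounds related to Lemma \ref{imag} appear in \cite{KU15}.
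\end{itemize}
Apart from standard tools, which are stated where they are needed, the only result we quote is the $L^2$ inequality of Le Merdy and Xu. It is an input in \cite{C26} as well, and it is used only for the term $\varphi(0)e^{-tL}$.

Section 2 fixes the setting and constructs the stopping cubes. Section 3 contains the decomposition lemma and treats the semigroup. Section 4 treats $\varphi_0$ and completes both proofs.

Throughout, $|E|=\mu(E)$, $\av{u}{r,E}=|E|^{-1/r}\|u\|_{L^r(E)}$, and $M_ru(x)=\sup_{B\ni x}\av{u}{r,B}$, where $B$ ranges over open balls. A prime denotes the conjugate exponent. We abbreviate
$$p:=p_0,\qquad s:=q_0',\qquad\gamma:=\nu\Big(\frac1{p_0}-\frac1{q_0}\Big)=\nu\Big(\frac1p-\frac12\Big)+\nu\Big(\frac1s-\frac12\Big).$$
Since $p,s\in[1,2)$, both $M_p$ and $M_s$ are bounded on $L^2(X)$. Operators on $L^2(X)$ act coordinatewise on functions with values in a separable Hilbert space. Implicit constants depend only on the space, the operator and the fixed parameters.

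\section{Preliminary}
\subsection{Spaces of homogeneous type}
We assume that $\mu$ is a Borel measure, that balls have finite positive measure, and that $|B(x,\tau r)|\lesssim\tau^\nu|B(x,r)|$ for $\tau\ge1$. A dyadic system is a nested sequence of Borel partitions $\D_k$, $k\in\mathbb Z$, such that
$$B(x_I,c_0\delta^k)\subset I\subset B(x_I,C_0\delta^k),\qquad I\in\D_k,$$
where $0<\delta<1$. By \cite{HK12} there are dyadic systems $\D^1,\dots,\D^{K_D}$ such that every ball lies in a cube of comparable measure from one of them. Each cube is understood to carry its generation, and maximality refers to the resulting tree order.

Except in Lemma \ref{univ}, we work in the single system $\D=\D^1$. For $I\in\D_k$ put
$$\ell(I)=\ell_k:=\frac{2C_0}{1-\delta}\,\delta^k,\qquad B_I:=B(x_I,\ell(I)),\qquad\Delta_I:=(\delta\ell(I),\ell(I)].$$
Then $I\subset\frac12B_I$, and $B_I\subset B_Q$ whenever $Q$ is an ancestor of $I$. The boxes $I\times\Delta_I$ partition $X\times(0,\infty)$. Fix an integer $\kappa>\nu$, and define averages with tails by
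$$[u]_{p,I}:=\sup_{\tau\ge1}\tau^{-\kappa}\av{u}{p,\tau B_I}\le\inf_IM_pu.$$
We define $[u]_{s,I}$ in the same way. Grouping cubes into dyadic annuli around a cube $J$ gives
\begin{equation}\label{sum}
\sum_{I\in\D_k}|I|\Big(1+\frac{d(I,J)}\rho\Big)^{-\kappa}\lesssim\Big(\frac\rho{\ell(J)}\Big)^\nu|J|,\qquad\rho\ge\max\{\ell_k,\ell(J)\}.
\end{equation}

\subsection{Functional calculus and the space $\Lambda^\beta$}
Let $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$ and $\Sigma_0=(0,\infty)$. The class $H_0^\infty(\Sigma_\theta)$ consists of the holomorphic functions on $\Sigma_\theta$ that are $O(\min\{|z|,|z|^{-1}\}^\varepsilon)$ for some $\varepsilon>0$. A closed operator is $\omega$-accretive if its spectrum and numerical range lie in $\overline{\Sigma_\omega}$.

From now on, $L$ is either injective and $\omega$-accretive with $\omega<\pi/2$, or non-negative and self-adjoint, in which case $\omega=0$. Then $e^{-zL}$ is holomorphic and contractive on $\Sigma_{\pi/2-\omega}$. In the first case, $L$ and $L^*$ have a bounded $H^\infty(\Sigma_\theta)$ calculus for all $\theta\in(\omega,\pi)$. Moreover, bounded and locally uniform convergence of symbols implies strong convergence of the operators; this is the convergence lemma. See \cite{M86} and \cite[Chapters 5 and 7]{H06}. In the second case we use the spectral theorem, with the convention that $L^{i\xi}$ and $\varphi_0(tL)$ vanish on $\ker L$. Put
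$$D_{n,r}:=(r^mL)^ne^{-r^mL},\qquad n\ge0,\ r>0.$$
In both cases, for $n\ge1$, we have the quadratic estimate and the reproducing formula
\begin{equation}\label{quad}
\int_0^\infty\big(\|D_{n,r}u\|_2^2+\|D_{n,r}^*u\|_2^2\big)\frac{dr}r\lesssim\|u\|_2^2,\qquad u-\Pi u=c_n\int_0^\infty (D_{n,r})^3u\,\frac{dr}r.
\end{equation}
Here $\Pi$ is the orthogonal projection onto $\ker L$, and the last integral is an improper integral in $L^2(X)$.

The space $\Lambda^\beta$ is defined by the norm $\|\varphi_0\|_{\Lambda^\beta}:=\|\varphi_0\circ\exp\|_{W^{\beta,2}(\R)}$. For $\beta>1/2$ its elements are taken to be continuous. The next embedding is known \cite{DK24}; we include a proof.

\begin{lem}\label{emb}
If $\eta>1/2$, then $\big\|t\mapsto\int_\R F(\xi)t^{i\xi}\,d\xi\big\|_{V^2}\lesssim\|(1+|\xi|)^\eta F\|_{L^2(\R)}$.
\end{lem}
\begin{proof}
For real $x,y$ we have $|x-y|^2\le2\big|x|x|-y|y|\big|$. Hence a real $\psi\in W^{1,2}(\R)$ satisfies
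$$\|\psi\circ\log\|_{V^2}^2\lesssim\int_\R\big|(\psi|\psi|)'\big|\le2\|\psi\|_2\|\psi'\|_2.$$
Let $F_j$ be the restriction of $F$ to $\{2^j\le1+|\xi|<2^{j+1}\}$. Apply this estimate to the real and imaginary parts of $\psi(y)=\int F_j(\xi)e^{i\xi y}d\xi$. The norm in question is then at most a constant times $\sum_{j\ge0}2^{j/2}\|F_j\|_2$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Generalized Gaussian estimates}
A family $\{S_t\}_{t>0}$ of bounded operators on $L^2(X)$ satisfies (GGE) if, for some $c>0$, all $r>0$ and all balls $B_1,B_2$ of radius $r$,
\begin{equation}\tag{GGE}
\av{S_{r^m}(u\chi_{B_1})}{q_0,B_2}\lesssim\exp\big(-c(d(B_1,B_2)/r)^{m'}\big)\av{u}{p_0,B_1}.
\end{equation}
We always assume this for $S_t=e^{-tL}$. The stronger condition (DGGE) asks that $|e^{-tL}u|\le R_t|u|$, where the $R_t$ are positive linear contractions on $L^2(X)$ satisfying (GGE). The following consequences of these conditions are routine (compare \cite{B07,BFP16}).

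\begin{lem}\label{gauss}
Let $n\ge0$.

\textnormal{(i)} If $r\sim\ell(I)$, then for scalar or Hilbert space-valued $u\in L^2$,
$$\av{D_{n,r}u}{q_0,I}\lesssim[u]_{p,I},\qquad\av{D_{n,r}^*u}{p',I}\lesssim[u]_{s,I}.$$
Under \textnormal{(DGGE)}, the first estimate also holds for $R_{r^m}$.

\textnormal{(ii)} For measurable $E,F$ and $r>0$, we have $\|\chi_ED_{n,r}\chi_F\|_{2\to2}\lesssim\exp(-c(d(E,F)/r)^{m'})$.
\end{lem}
\begin{proof}
Let $I,J$ be cubes of one generation, let $r\sim\ell(I)$, and put $t=r^m$. Denote by $\|S\|_{I,J}$ the best constant $C$ in $\av{S(u\chi_J)}{q_0,I}\le C\av{u}{p,J}$. We claim that
\begin{equation}\label{block}
\|D_{n,r}\|_{I,J}\lesssim\exp\big(-c(d(I,J)/r)^{m'}\big).
\end{equation}
By doubling, volume ratios and numbers of cubes grow at most polynomially in $1+d(I,J)/r$. Such factors will be absorbed by decreasing $c$.

For $n=0$, and for $R_t$, we get \eqref{block} by covering $I$ and $J$ with boundedly many balls of radius $r$. Summing over cubes then gives
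$$\|e^{-tL/4}(u\chi_J)\|_2\lesssim|J|^{1/2}\av{u}{p,J},\qquad\av{e^{-tL/4}v}{q_0,I}\lesssim|I|^{-1/2}\|v\|_2.$$
Writing $e^{-ztL}=e^{-tL/4}e^{-(z-1/2)tL}e^{-tL/4}$, we see that $\|e^{-ztL}\|_{I,J}\lesssim(1+d(I,J)/r)^{\nu/2}$ on a small fixed disc centred at $z=1$. On the real diameter we have the Gaussian bound. By the two-constants theorem \cite[Section 4.3]{R95}, a holomorphic function bounded by $A$ on a disc and by $a\le A$ on a diameter is bounded by $a^\theta A^{1-\theta}$ on the concentric disc of half the radius, with an absolute $\theta>0$. Cauchy's estimate for the $n$th derivative at $z=1$ now proves \eqref{block}.

By duality, \eqref{block} holds for $D_{n,r}^*$ with $(s,p')$ in place of $(p,q_0)$. Both bounds extend to Hilbert space-valued functions by Minkowski's inequality, since $2$ lies between the two exponents. Summing over $J$ gives (i). For (ii), H\"older's inequality turns \eqref{block} into a Gaussian bound for $\|\chi_ID_{n,r}\chi_J\|_{2\to2}$. If $I$ meets $E$ and $J$ meets $F$, then $d(I,J)\ge d(E,F)-2\ell(I)$. Half of the exponent thus gives the asserted decay, and the other half suffices for Schur's test.
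\end{proof}

\subsection{Sparse domination}\label{stop}
A family $\Sp$ of cubes is sparse if its members $Q$ contain pairwise disjoint sets of measure at least $|Q|/2$. We write $T\in S(p_0,q_0)$ if all bounded, compactly supported $f,g$ admit sparse families $\Sp_b\subset\D^b$ with $|\langle Tf,g\rangle|\lesssim\sum_b\Lambda_{\Sp_b;p_0,q_0}(f,g)$. As is well known (see \cite{CDO18,LM17}), it is enough to bound $|\langle Tf,g\rangle|$ by the integral of
$$M(f,g)(x):=\sup_{B\ni x}\av{f}{p,B}\av{g}{s,B}.$$

\begin{lem}\label{univ}
For $f,g\in L^2(X)$ there are sparse $\Sp_b\subset\D^b$ with $\|M(f,g)\|_1\lesssim\sum_{b}\Lambda_{\Sp_b;p_0,q_0}(f,g)$.
\end{lem}
\begin{proof}
Put $\pi_Q=\av{f}{p,Q}\av{g}{s,Q}$, and let $M^b_k$ be the supremum of $\pi_Q\chi_Q$ over the cubes of $\D^b$ of generation at least $k$. Since $M(f,g)\le M_pf\,M_sg\in L^1$, monotone convergence gives a $k$ with $\|M(f,g)\|_1\lesssim\sum_b\|M_k^b\|_1$. Start $\Sp_b$ with the cubes of generation $k$. Below each selected cube $Q$, select the maximal $P$ with $\pi_P>16\pi_Q$. On each such $P$, one of the two averages exceeds four times its value on $Q$, so these cubes have total measure at most $|Q|/2$. Thus $\Sp_b$ is sparse, and $M_k^b\le16\sum_{Q\in\Sp_b}\pi_Q\chi_Q$.
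\end{proof}

We now construct the stopping cubes used in Sections 3 and 4. Fix non-zero $f,g\in L^2(X)$. For $Q\in\D$ write $f_Q^0=f\chi_{3B_Q}$ and $f_Q^\infty=f-f_Q^0$, and likewise for $g$. Then
\begin{equation}\label{near}
\|f_Q^0\|_p^p\lesssim[f]_{p,Q}^p|Q|,\qquad\|g_Q^0\|_s^s\lesssim[g]_{s,Q}^s|Q|.
\end{equation}
By the maximal theorem, for a large fixed $C$ the open set
$$\Omega_Q:=\{M_pf_Q^0>C[f]_{p,Q}\}\cup\{M_sg_Q^0>C[g]_{s,Q}\}$$
has measure at most $|Q|/2$. Let $\ch(Q)$ consist of the maximal subcubes of $Q$ contained in $\Omega_Q$. Together with $E_Q:=Q\setminus\Omega_Q$, they partition $Q$. Let $\T(Q)$ consist of the subcubes of $Q$, including $Q$ itself, that meet $E_Q$. The parent of a cube in $\ch(Q)$ belongs to $\T(Q)$, so
\begin{equation}\label{gavg}
\av{g}{s,I}\lesssim[g]_{s,Q}\ \text{ for }I\in\T(Q)\cup\ch(Q),\qquad|g|\lesssim[g]_{s,Q}\ \text{ a.e.\ on }E_Q.
\end{equation}

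Given $k_0\in\mathbb Z$, let $\Sp$ be the family obtained from $\D_{k_0}$ by iterating $\ch$. The sets $E_Q$, $Q\in\Sp$, are disjoint and cover almost all of $X$. The families $\T(Q)$, $Q\in\Sp$, partition $\bigcup_{k\ge k_0}\D_k$. Enlarging the smaller of two concentric balls and using $\kappa>\nu$, we find $[f]_{p,Q}[g]_{s,Q}\lesssim\inf_QM(f,g)$. Hence, uniformly in $k_0$,
\begin{equation}\label{pack}
\sum_{Q\in\Sp}[f]_{p,Q}[g]_{s,Q}|Q|\lesssim\|M(f,g)\|_1.
\end{equation}

Finally, let $I\subset2B_Q$ and $\ell(I)\le\ell(Q)$. A ball $\tau B_I$ that meets $X\setminus3B_Q$ has radius $\rho\ge\ell(Q)$, and it lies in $B(x_Q,3\rho)$, which has comparable measure. Therefore $[f_Q^\infty]_{p,I}\lesssim(\ell(I)/\ell(Q))^\kappa[f]_{p,Q}$. Summing by generations gives
\begin{equation}\label{far}
\sum_{I\subset2B_Q,\ \ell(I)\le\ell(Q)}|I|\,[f_Q^\infty]_{p,I}^\alpha\lesssim[f]_{p,Q}^\alpha|Q|,\qquad\alpha=1,2,
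\end{equation}
and the same holds for $g$ with exponent $s$.

\section{Sparse domination for the semigroup}
\subsection{A decomposition lemma}
For $\lambda>0$, let
$$\G_\lambda(u):=\{I\in\D:\av{u}{p,\tau B_I}\le\lambda\text{ for all }\tau\ge1\}.$$

\begin{lem}\label{CZ}
Fix $n\ge1$ and write $D_r=D_{n,r}$. Let $u\in L^p\cap L^2$ and $\lambda>0$. Then $u=h+w$, where
\begin{equation}\label{split}
\|h\|_2^2\lesssim\lambda^{2-p}\|u\|_p^p,\qquad\sum_{I\in\G_\lambda(u)}|I|\int_{\Delta_I}\av{D_rw}{q_0,I}\frac{dr}r\lesssim\lambda^{1-p}\|u\|_p^p.
\end{equation}
Moreover,
\begin{equation}\label{energy}
\sum_{I\in\G_\lambda(u)}\int_{\Delta_I}\|D_ru\|_{L^2(I)}^2\frac{dr}r\lesssim\lambda^{2-p}\|u\|_p^p.
\end{equation}
The same holds for Hilbert space-valued $u$, and with $(L^*,s,p')$ in place of $(L,p,q_0)$.
\end{lem}

\begin{proof}
The only estimates for $L$ that we use are Lemma \ref{gauss}(i) and \eqref{quad}, so the last assertion needs no separate argument. We may assume that $\G:=\G_\lambda(u)$ is not empty. By doubling, there is a constant $C_*$ such that
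\begin{equation}\label{sep}
I\in\G,\quad\ell(I)\le\ell(J),\quad d(I,J)<\ell(J)\quad\Longrightarrow\quad\av{u}{p,J}\le C_*\lambda.
\end{equation}
Indeed, $J\subset B(x_I,3\ell(J))$ in this situation. In particular, all sufficiently distant ancestors of a given cube have average at most $C_*\lambda$.

Let $J$ range over the maximal cubes with $\av{u}{p,J}>C_*\lambda$, and let $U$ be their union. Then $\av{u}{p,J}\lesssim\lambda$, $|U|\lesssim\lambda^{-p}\|u\|_p^p$, and $|u|\lesssim\lambda$ a.e.\ outside $U$. Put
$$u_J=u\chi_J,\qquad w_J=(1-e^{-\ell(J)^mL})^\kappa u_J,\qquad w=\sum_Jw_J,\qquad h=u-w.$$

\medskip\noindent\textbf{Step 1: the function $h$.}
It is a linear combination of $u\chi_{X\setminus U}$ and the sums $\sum_Je^{-j\ell(J)^mL}u_J$ with $1\le j\le\kappa$. The first function obeys the required bound because it is $O(\lambda)$. For the others, Lemma \ref{gauss}(i) for the adjoint gives, for $v\in L^2$,
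$$\sum_J|\langle e^{-j\ell(J)^mL}u_J,v\rangle|\lesssim\lambda\sum_J|J|\,[v]_{s,J}\le\lambda\int_UM_sv\,d\mu\lesssim\lambda|U|^{1/2}\|v\|_2.$$
This proves the first bound in \eqref{split}. Applied to tails of the sum, it also shows that $\sum_Jw_J$ converges in $L^2$.

\medskip\noindent\textbf{Step 2: the function $w$.}
Fix $J$ and write $\ell=\ell(J)$. It suffices to prove
\begin{equation}\label{one}
\sum_{I\in\G\cap\D_k}|I|\,\av{D_rw_J}{q_0,I}\lesssim\lambda|J|\min\Big\{\frac{\ell}{\ell_k},\frac{\ell_k}{\ell}\Big\},\qquad\ell_{k+1}<r\le\ell_k,
\end{equation}
since we can then integrate in $r$ and sum over $k$ and $J$. Note that
\begin{equation}\label{bump}
[u_J]_{p,I}\lesssim\lambda\Big(1+\frac{d(I,J)}{\ell(I)}\Big)^{-\kappa}\qquad\text{if }\max\{\ell(I),d(I,J)\}\ge\ell.
\end{equation}
Indeed, a ball $\tau B_I$ that meets $J$ has radius at least this maximum, and so its measure is $\gtrsim|J|$.

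Suppose first that $\ell_k\ge\ell$. With $\rho^m=r^m+t_1+\dots+t_\kappa$, we have
$$D_rw_J=\int_{[0,\ell^m]^\kappa}\frac{r^{mn}}{\rho^{m(n+\kappa)}}\,D_{n+\kappa,\rho}u_J\,dt_1\cdots dt_\kappa.$$
Here $\rho\sim\ell_k$, so $\av{D_rw_J}{q_0,I}\lesssim(\ell/\ell_k)^{m\kappa}[u_J]_{p,I}$. By \eqref{bump} and \eqref{sum}, the left side of \eqref{one} is $\lesssim\lambda|J|(\ell/\ell_k)^{m\kappa-\nu}$. This is enough, because $m\kappa-\nu\ge1$.

Suppose next that $\ell_k<\ell$. Expand $w_J$ as a combination of the functions $e^{-j\ell^mL}u_J$, $0\le j\le\kappa$. By \eqref{sep}, every $I\in\G\cap\D_k$ has $d(I,J)\ge\ell$. So \eqref{bump}, and \eqref{sum} with $\rho=\ell$, show that the term $j=0$ contributes $\lesssim\lambda|J|(\ell_k/\ell)^\kappa$. For $j\ge1$ we have
$$D_re^{-j\ell^mL}=(r/\rho)^{mn}D_\rho,\qquad\rho=(r^m+j\ell^m)^{1/m}\sim\ell.$$
H\"older's inequality lets us pass to the coarser generation of $J$:
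$$\sum_{I\in\D_k}|I|\,\av{D_\rho u_J}{q_0,I}\le\sum_{\ell(I')=\ell}|I'|\,\av{D_\rho u_J}{q_0,I'}\lesssim\sum_{\ell(I')=\ell}|I'|\,[u_J]_{p,I'}\lesssim\lambda|J|.$$
These terms therefore contribute $\lesssim\lambda|J|(\ell_k/\ell)^{mn}$, and \eqref{one} follows.

\medskip\noindent\textbf{Step 3: the energy.}
For $I\in\G$ and $r\in\Delta_I$, the number $\av{D_ru}{2,I}$ is $O(\lambda)$ by Lemma \ref{gauss}(i). It is also at most $2\max\{\av{D_rh}{2,I},\av{D_rw}{q_0,I}\}$. Thus
$$\av{D_ru}{2,I}^2\lesssim\av{D_rh}{2,I}^2+\lambda\av{D_rw}{q_0,I}.$$
Multiply by $|I|$, integrate over $\Delta_I$ and sum. Then \eqref{quad} and \eqref{split} give \eqref{energy}.
\end{proof}

\subsection{The case $\varphi(\lambda)=e^{-\lambda}$}
Le Merdy and Xu \cite[Section 4]{LMX12} proved the following. Let $\{S_t\}$ be a bounded analytic semigroup on $L^2$, and suppose that each $S_t$ is pointwise dominated by a positive contraction. Then $V^q(S_t:t>0)$ is bounded on $L^2$ for $q>2$. Under (DGGE), this applies to $e^{-tL}$.

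\begin{prop}\label{heat}
Assume \textnormal{(DGGE)} and let $q>2$. Then, for $f,g\in L^2(X)$,
$$\int_XV^q(e^{-tL}:t>0)f\,|g|\,d\mu\lesssim\|M(f,g)\|_1.$$
\end{prop}

\begin{proof}
For $u\in L^2$, integrating a jointly measurable version of $Le^{-tL}u$ in $t$ gives a version of $e^{-tL}u(x)$ that is locally absolutely continuous in $t$. Let $Vu(x)$ be its $\widetilde V^q$ seminorm, so that $\|Vu\|_2\lesssim\|u\|_2$. Since $e^{-tL}f\to f$ a.e.\ along some sequence $t\to0$, we have $V^q(e^{-tL}:t>0)f\le|f|+2Vf$. As $|fg|\lesssim M(f,g)$ a.e., it remains to estimate $Vf$.

Take the family $\Sp$ of Section \ref{stop}. For $Q\in\Sp$ and $x\in Q$, let $V_Qu(x)$ be the $\widetilde V^q$ seminorm of $r\mapsto e^{-r^mL}u(x)$ on the interval
$$[\ell(P),\ell(Q)]\ \text{ if }x\in P\in\ch(Q),\qquad(0,\ell(Q)]\ \text{ if }x\in E_Q.$$
For a.e.\ $x$, the cubes $Q\in\Sp$ containing $x$ give finitely many adjacent intervals with union $(0,\ell_{k_0}]$. The variation on this union is at most $\sum_{Q\ni x}V_Qf(x)$. By \eqref{pack} and monotone convergence as $k_0\to-\infty$, it suffices to show that
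\begin{equation}\label{loc}
\int_QV_Qf\,|g|\,d\mu\lesssim[f]_{p,Q}[g]_{s,Q}|Q|.
\end{equation}
With $\lambda=C[f]_{p,Q}$ we have $\T(Q)\subset\G_\lambda(f_Q^0)$. Write $f_Q^0=h+w$ as in Lemma \ref{CZ}, with $n=1$.

For $v=w+f_Q^\infty$ we bound the variation by the integral of the derivative:
$$V_Qv\le m\sum_{I\in\T(Q)}\chi_I\int_{\Delta_I}|D_{1,r}v|\,\frac{dr}r.$$
H\"older's inequality and \eqref{gavg} then give
$$\int_QV_Qv\,|g|\,d\mu\lesssim[g]_{s,Q}\sum_{I\in\T(Q)}|I|\int_{\Delta_I}\av{D_{1,r}v}{q_0,I}\frac{dr}r\lesssim[f]_{p,Q}[g]_{s,Q}|Q|.$$
The last step uses \eqref{split} and \eqref{near} for $w$, and Lemma \ref{gauss}(i) and \eqref{far} for $f_Q^\infty$.

For $h$ we use the inequality
\begin{equation}\label{pos}
V(e^{-tL}h)\le R_t(Vh)\quad\text{a.e.}
\end{equation}
To prove it, let $y=\sum_jc_j(e^{-t_jL}-e^{-t_{j-1}L})h$ be a finite sum with increasing $t_j$ and $\|(c_j)\|_{\ell^{q'}}\le1$. Then $|e^{-tL}y|\le R_t|y|\le R_t(Vh)$. Taking the supremum over a countable dense set of such data gives \eqref{pos}.

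On $P\in\ch(Q)$ we thus have $V_Qh\le R_{\ell(P)^m}(Vh)$, and Lemma \ref{gauss}(i) gives $\av{V_Qh}{q_0,P}\lesssim\inf_PM_p(Vh)$. On $E_Q$ we have $V_Qh\le Vh$. By \eqref{gavg},
$$\int_QV_Qh\,|g|\,d\mu\lesssim[g]_{s,Q}\int_Q\big(Vh+M_p(Vh)\big)\,d\mu\lesssim[g]_{s,Q}|Q|^{1/2}\|h\|_2.$$
Since $\|h\|_2\lesssim[f]_{p,Q}|Q|^{1/2}$ by \eqref{split} and \eqref{near}, this proves \eqref{loc}.
\end{proof}

\section{Sparse domination for holomorphic and Sobolev-type multipliers}
The estimates for $\varphi_0$ in this section use only (GGE).

\subsection{An $L^2$ criterion for sparse domination}

\begin{thm}\label{crit}
Let $H$ be a separable Hilbert space, fix $N\ge1$, and write $D_r=D_{N,r}$. Let $T:L^2(X)\to L^2(X;H)$ be a bounded linear operator that vanishes on $\ker L$ and satisfies $TD_r=D_rT$ for all $r>0$. Suppose that, for some $\sigma>\gamma$,
\begin{equation}\label{OD}
\|\chi_ETD_r\chi_F\|_{L^2\to L^2(H)}\le A\Big(1+\frac{d(E,F)}r\Big)^{-\sigma}
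\end{equation}
for all $r>0$ and all measurable $E,F$. Then, for $f,g\in L^2(X)$,
$$\int_X\|Tf\|_H|g|\,d\mu\lesssim A\,\|M(f,g)\|_1.$$
\end{thm}

\begin{proof}
Choose $G\in L^2(X;H)$ with $\|G\|_H=|g|$ such that the left side equals $\langle Tf,G\rangle$. By \eqref{quad},
\begin{equation}\label{rep}
\langle Tf,G\rangle=c_N\int_0^\infty\langle TD_r(D_rf),D_r^*G\rangle\,\frac{dr}r.
\end{equation}

\noindent\textbf{Step 1: removing the operator.}
Let $\ell_{k+1}<r\le\ell_k$. We claim that
\begin{equation}\label{tele}
|\langle TD_ru,v\rangle|\lesssim A\sum_{j\ge0}\delta^{j\sigma}\sum_{I\in\D_{k-j}}\|u\|_{L^2(B_I)}\|v\|_{L^2(B_I;H)}.
\end{equation}
By truncation we may assume that $v$ is supported in finitely many cubes of $\D_k$. Then
$$Z_j:=\sum_{I\in\D_{k-j}}\langle TD_r(u\chi_{B_I}),v\chi_I\rangle\longrightarrow\langle TD_ru,v\rangle\qquad(j\to\infty),$$
because the balls $B_I$ increase to $X$ along every chain of ancestors. By \eqref{OD}, $|Z_0|$ is bounded by the term $j=0$ of \eqref{tele}. For $j\ge1$, the difference $Z_j-Z_{j-1}$ is the sum of $\langle TD_r(u\chi_{B_I\setminus B_{I'}}),v\chi_{I'}\rangle$ over $I\in\D_{k-j}$ and the boundedly many dyadic children $I'$ of $I$. Since $d(I',X\setminus B_{I'})\ge\ell(I')/2\gtrsim\delta^{-j}r$, \eqref{OD} bounds this difference by the $j$th term. This proves the claim.

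Define
$$e_{I,j}(f)^2:=\int_{\delta^j\Delta_I}\|D_rf\|_{L^2(B_I)}^2\frac{dr}r,$$
and define $e_{I,j}^*(G)$ in the same way from $D_r^*G$. By \eqref{rep}, \eqref{tele} and the Cauchy--Schwarz inequality in $r$,
\begin{equation}\label{model}
|\langle Tf,G\rangle|\lesssim A\sum_{j\ge0}\delta^{j\sigma}\sum_{I\in\D}e_{I,j}(f)\,e_{I,j}^*(G).
\end{equation}

\noindent\textbf{Step 2: one stopping region.}
With the notation of Section \ref{stop}, we show that
\begin{equation}\label{tree}
\sum_{I\in\T(Q)}e_{I,j}(f)^2\lesssim\delta^{-j\nu(2/p-1)}[f]_{p,Q}^2|Q|.
\end{equation}
Let $\mathcal N$ be the family of cubes $J$ such that $\ell(J)=\delta^j\ell(I)$ and $J\cap B_I\ne\varnothing$ for some $I\in\T(Q)$. Each $J$ arises from boundedly many $I$. So the left side of \eqref{tree} is at most a constant times
$$\sum_{J\in\mathcal N}\int_{\Delta_J}\Big(\|D_rf_Q^0\|_{L^2(J)}^2+\|D_rf_Q^\infty\|_{L^2(J)}^2\Big)\frac{dr}r.$$
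Every $J\in\mathcal N$ lies in $2B_Q$. By Lemma \ref{gauss}(i) and \eqref{far}, the function $f_Q^\infty$ contributes $\lesssim[f]_{p,Q}^2|Q|$.

If $J$ arises from $I$, then $2\delta^{-j}B_J$ contains $I$, and hence a point $z\in E_Q$. By doubling, for every $\tau\ge1$,
$$\av{f_Q^0}{p,\tau B_J}\lesssim\delta^{-j\nu/p}M_pf_Q^0(z)\lesssim\delta^{-j\nu/p}[f]_{p,Q}.$$
Thus $\mathcal N\subset\G_\lambda(f_Q^0)$ for some $\lambda\sim\delta^{-j\nu/p}[f]_{p,Q}$. By \eqref{energy} and \eqref{near}, the function $f_Q^0$ contributes $\lesssim\lambda^{2-p}[f]_{p,Q}^p|Q|$. This proves \eqref{tree}.

\medskip\noindent\textbf{Step 3: summation.}
The argument of Step 2 applies equally to $G$, $L^*$ and $s$. By the Cauchy--Schwarz inequality,
$$\sum_{I\in\T(Q)}e_{I,j}(f)\,e_{I,j}^*(G)\lesssim\delta^{-j\gamma}[f]_{p,Q}[g]_{s,Q}|Q|.$$
Sum over $Q\in\Sp$ using \eqref{pack}, and let $k_0\to-\infty$. The inner sum in \eqref{model} is then $\lesssim\delta^{-j\gamma}\|M(f,g)\|_1$. The sum over $j$ converges because $\sigma>\gamma$.
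\end{proof}

\subsection{Off-diagonal estimates for imaginary powers}

\begin{lem}\label{imag}
Let $\sigma>0$. Consider either of the following cases:

\textnormal{(i)} $L$ is injective and $\omega$-accretive, and $W(\xi)=e^{\theta|\xi|}$ with $\omega<\theta<\pi$;

\textnormal{(ii)} $L$ is non-negative and self-adjoint, and $W(\xi)=(1+|\xi|)^\sigma$.

\noindent Then $\|L^{i\xi}\|_{2\to2}\lesssim W(\xi)$, and there is an $N\ge1$ such that, for all $\xi\in\R$, $r>0$ and measurable $E,F$,
$$\|\chi_EL^{i\xi}D_{N,r}\chi_F\|_{2\to2}\lesssim W(\xi)\Big(1+\frac{d(E,F)}r\Big)^{-\sigma}.$$
\end{lem}

\begin{proof}
The first assertion follows from the functional calculus. For the second, put $t=r^m$ and $R=d(E,F)/r$, and let $Y$ be the norm to be estimated. Replacing $L^{i\xi}$ by $(tL)^{i\xi}$ does not change $Y$.

(i) Fix $\omega<\theta_0<\theta$. The functional calculus gives $Y\lesssim e^{\theta_0|\xi|}$. On the other hand, Euler's integral gives
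$$(tL)^{i\xi}D_{N,r}=\frac1{\Gamma(1-i\xi)}\int_0^\infty\frac{y^{-i\xi}}{(1+y)^{N+1}}\,D_{N+1,(1+y)^{1/m}r}\,dy.$$
By Lemma \ref{gauss}(ii), $\|\chi_ED_{N+1,(1+y)^{1/m}r}\chi_F\|_{2\to2}\lesssim(1+y)^{N/m}(1+R)^{-N}$. Since $|\Gamma(1-i\xi)|^{-2}=\sinh(\pi\xi)/(\pi\xi)\le e^{\pi|\xi|}$, we obtain $Y\lesssim e^{\pi|\xi|/2}(1+R)^{-N}$. For $N\ge\sigma$, a geometric mean of the two bounds yields
$$Y\lesssim e^{(\theta_0+\pi\sigma/(2N))|\xi|}(1+R)^{-\sigma}.$$
It remains to take $N$ large.

(ii) We use two classical facts \cite[Chapters 7 and 4]{DL93}.
\begin{itemize}
\item \emph{Jackson's theorem.} If $\Phi\in C^k[0,1]$ and $n>k$, then some polynomial $P$ of degree at most $n$ satisfies $\|\Phi-P\|_\infty\le C_kn^{-k}\|\Phi^{(k)}\|_\infty$.
\item \emph{Bernstein's inequality.} A polynomial of degree at most $n$ that is bounded by $1$ on $[0,1]$ is bounded by $(3+\sqrt8)^n$ on the unit disc. In particular, its coefficients have modulus at most $6^n$.
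\end{itemize}
Take an integer $N\ge\sigma+1$. Then
$$(tL)^{i\xi}D_{N,r}=\Phi(e^{-tL/N}),\qquad\Phi(y):=y^N\big(N\log(1/y)\big)^{N+i\xi},$$
where $\Phi(0)=\Phi(1)=0$. Direct differentiation shows that $\Phi\in C^{N-1}[0,1]$, with $\|\Phi\|_\infty\lesssim1$ and $\|\Phi^{(N-1)}\|_\infty\lesssim(1+|\xi|)^{N-1}$.

Fix $K$ with $cK^{m'}\ge2$, where $c$ is the constant of Lemma \ref{gauss}(ii) for the semigroup, and let $n=\lfloor R/K\rfloor$. If $n\le N(1+|\xi|)$, then $1+R\lesssim1+|\xi|$, and the bound $Y\le\|\Phi\|_\infty$ suffices. Otherwise $n\sim1+R$, and Jackson's theorem gives $P(y)=\sum_{j=0}^nc_jy^j$ with
$$\|\Phi-P\|_\infty\lesssim\Big(\frac{1+|\xi|}n\Big)^{N-1}\le\Big(\frac{1+|\xi|}n\Big)^\sigma\le1.$$
Hence $\|P\|_\infty\lesssim1$ and $|c_j|\lesssim6^n$. The sets $E,F$ are disjoint, so the constant term of $P$ does not contribute to $\chi_EP(e^{-tL/N})\chi_F$. For $1\le j\le n$, Lemma \ref{gauss}(ii) and $R\ge Kn$ give
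$$\|\chi_Ee^{-jtL/N}\chi_F\|_{2\to2}\lesssim\exp\big(-c(Rn^{-1/m})^{m'}\big)\le e^{-2n}.$$
By the spectral theorem, $Y\lesssim\|\Phi-P\|_\infty+n6^ne^{-2n}\lesssim(1+|\xi|)^\sigma n^{-\sigma}$, as required.
\end{proof}

\subsection{Sparse bound for the $q$-variation}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $a(\xi)=(2\pi)^{-1}\int_\R\varphi_0(e^y)e^{-i\xi y}\,dy$, taken in the $L^2$ sense. We first choose $\eta>1/2$, $\sigma>\gamma$ and a weight $W$ from Lemma \ref{imag} so that
$$A:=\big\|(1+|\xi|)^\eta W(\xi)a(\xi)\big\|_{L^2(\R)}<\infty.$$
For Theorem \ref{thm2}, write $\beta=\eta+\sigma$, which is possible because $\beta>\gamma+1/2$. With $W(\xi)=(1+|\xi|)^\sigma$, we have $A\sim\|\varphi_0\|_{\Lambda^\beta}$. For Theorem \ref{thm1}, take $\eta=1$, $\sigma=\gamma+1$ and $W(\xi)=e^{\theta|\xi|}$, where $\omega<\theta<\theta_1<\vartheta$. The function $\varphi_0\circ\exp$ is holomorphic and decays exponentially in the strip $|\operatorname{Im}y|<\vartheta$. Shifting the contour gives $|a(\xi)|\le C_{\varphi_0}e^{-\theta_1|\xi|}$, so again $A<\infty$.

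In both cases $aW\in L^1(\R)$, and Fourier inversion gives $\varphi_0(z)=\int a(\xi)z^{i\xi}d\xi$ for $z>0$. It follows that
\begin{equation}\label{mellin}
\varphi_0(tL)f=\int_\R t^{i\xi}a(\xi)L^{i\xi}f\,d\xi,\qquad f\in L^2(X),
\end{equation}
as a Bochner integral. In the self-adjoint case this is the spectral theorem. In the accretive case the scalar identity extends analytically to $\Sigma_\theta$, and we apply the convergence lemma to Riemann sums.

Let $H=L^2(\R)$, identify $L^2(\R;L^2(X))$ with $L^2(X;H)$, and define
$$Tf(x,\xi):=(1+|\xi|)^\eta a(\xi)\,L^{i\xi}f(x).$$
This operator is bounded, vanishes on $\ker L$, and commutes with $D_{N,r}$. Squaring the estimate of Lemma \ref{imag} and integrating in $\xi$ shows that $T$ satisfies \eqref{OD} with a constant $\lesssim A$.

For a.e.\ $x$ we have $Tf(x,\cdot)\in H$, so $\xi\mapsto a(\xi)L^{i\xi}f(x)$ is integrable. Evaluating the integral in \eqref{mellin} pointwise in $x$ therefore gives a version of $\varphi_0(tL)f$ that is continuous in $t$. By Lemma \ref{emb} and Theorem \ref{crit},
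\begin{equation}\label{final}
\int_XV^2(\varphi_0(tL):t>0)f\,|g|\,d\mu\lesssim\int_X\|Tf\|_H|g|\,d\mu\lesssim A\,\|M(f,g)\|_1.
\end{equation}
Since $\|\cdot\|_{V^q}\le\|\cdot\|_{V^2}$, Lemma \ref{univ} now settles the case $\varphi(0)=0$, under (GGE) and for all $q\ge2$. In general, for $q>2$ and under (DGGE), we add Proposition \ref{heat} to \eqref{final} and obtain
$$\int_XV^q(\varphi(tL):t>0)f\,|g|\,d\mu\lesssim(|\varphi(0)|+A)\,\|M(f,g)\|_1.$$
Lemma \ref{univ} completes the proof of both theorems.
\end{proof}

\end{document}
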